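\documentclass[journal]{IEEEtran}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref, cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\myx}{\bs{x}}
\newcommand{\myy}{\bs{y}}
\newcommand{\myS}{\bs{S}}
\newcommand{\myc}{\bs{c}}
\newcommand{\myP}{\bs{P}}
\newcommand{\C}{\bs{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\da}{d_{\textnormal{a}}}
\newcommand{\mua}{\mu_{\textnormal{a}}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\myqed}{\hfill $\blacktriangle$}

\begin{document}

\title{Sparse Constant-Weight Codes and Lattice Packings: Removing the Factorial Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
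\maketitle

\begin{abstract}
This paper concerns the largest size of a binary code of length $n$, constant weight $w$ and minimum distance $2t+2$. For fixed $t$ and $w=o(n)$, the Graham--Sloane lower bound and the Johnson upper bound differ by a factor of $t!$. The nibble method closes this gap only when $w$ grows at most polylogarithmically with $n$. We show that, for all $w=o(n^{1/t})$, the Johnson bound is attained within a factor of $25\sqrt{t}\cdot 3.44^t$. More generally, the optimal redundancy is $t\log(n/t)+\mathcal{O}(t)$, with an absolute implied constant, whenever $n\geq 3t\binom{w}{t}$. The codes are obtained by splitting the coordinates into blocks, confining the vector of block weights to a translated lattice, and applying one linear map jointly to the characteristic polynomials of all blocks. A second lattice construction improves the Graham--Sloane bound by a factor of $2^t/(t+1)$ in the wider range $w=o(\sqrt{n})$.
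\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{onstant-weight} codes are used on channels with asymmetric errors or energy constraints, and they are the basic tool for storing and reconciling unordered sets \cite{brouwer, minsky}. In combinatorics they are known as packings, or partial Steiner systems. Their optimal size is well understood when the weight is fixed and the length grows \cite{rodl}. Once the weight grows like a power of the length, however, the standard lower bound is still the algebraic one given by Graham and Sloane in 1980 \cite{graham+sloane}, and it is smaller than the upper bound by a factorial in the number of correctable errors. We show here that most of this gap can be removed, using the lattice method that Kova\v{c}evi\'c \cite{kovacevic} applied to bit-shift channels. The next two subsections state the problem and the results.

\subsection{The Problem}

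Fix integers $1\leq t\leq w\leq n$. A binary word is identified with its support, so the space of words of length $n$ and weight $w$ is
\begin{equation}
  \myS(n,w)\defeq\big\{\myx\subseteq[n] : |\myx|=w\big\}.
\end{equation}
Let $M(n,w;t)$ be the largest cardinality of a code in $\myS(n,w)$ with minimum Hamming distance at least $2t+2$. This quantity is often written $A(n,2t+2,w)$. The \emph{optimal redundancy} is
\begin{equation}
  r(n,w;t)\defeq\log\frac{\binom{n}{w}}{M(n,w;t)} .
\end{equation}

The bounds of Graham and Sloane \cite{graham+sloane} and Johnson \cite{johnson} imply that, for fixed $t$ and $w=o(n)$,
\begin{equation}
\label{eq:classical}
  \frac{1}{n^t}\binom{n}{w}\;\lesssim\; M(n,w;t)\;\lesssim\;\frac{t!}{n^t}\binom{n}{w}.
\end{equation}
In terms of redundancy, the two sides are $t\log n$ and $t\log(n/t)+\mathcal{O}(t)$, respectively. The problem is to decide which of them is correct.

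For fixed $w$, the upper bound in \eqref{eq:classical} is tight by R\"odl's theorem \cite{rodl}. The proof is a nibble argument in a hypergraph whose edges have $\binom{w}{t}$ vertices, and the quantitative versions known to us, such as \cite{abkv}, need this number to be at most logarithmic in $n$.\footnote{Packings and coverings with growing block size are also studied in \cite{kuzjurin}.} For weights that grow like a power of $n$, we know of no improvement of the constant $1$ on the left of \eqref{eq:classical} for any $t\geq 4$.\footnote{For $t=1$ there is no gap. For $t=2$ and $t=3$, when $n$ is a power of $4$, translates of the Preparata \cite{preparata} and Goethals \cite{goethals} codes give the constants $2$ and $4$. At those lengths they are better than the constants obtained here. Extended BCH codes give the constant $1$ for every $t$.}

\subsection{Main Results}

Our main result is that, for sparse words, the Johnson bound gives the correct redundancy up to $\mathcal{O}(t)$ bits. For fixed $t$ and $w=o(n^{1/t})$, Theorem \ref{thm:asymptotic} replaces the constant $1$ in \eqref{eq:classical} by a constant
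\begin{equation}
  \gamma_t\geq\frac{t!}{25\sqrt{t}\cdot 3.44^{t}} ,
\end{equation}
which also satisfies $\gamma_t>1$ for every $t\geq 2$. Corollary \ref{thm:uniform}, in which $t$ may grow with $n$, states that
\begin{equation}
  r(n,w;t)=t\log\frac{n}{t}+\mathcal{O}(t)
  \quad\text{whenever}\quad n\geq 3t\binom{w}{t}.
\end{equation}
These results are proved in Section \ref{sec:asym}, using properties of the code space derived in Section \ref{sec:space}. In Section \ref{sec:sym} we obtain the smaller constant $2^t/(t+1)$ for all $w=o(\sqrt{n})$. We do not determine the exact constant, and we obtain no improvement for weights linear in $n$.

The method of \cite{kovacevic} has three steps: represent words by integer vectors, intersect the space with the best translate of a lattice that is dense in the asymmetric metric, and disregard the atypical words. We follow the same steps, but apply the lattice only to a coarse statistic, namely the weights of about $t/2$ blocks of coordinates. The new ingredient is the treatment of words with equal block weights. Near any given word they lie, in a suitable representation, in a few affine spaces of dimension $t$. A single linear map with $t$ outputs can therefore separate them, however the errors are distributed among the blocks.

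Several other ideas are borrowed. Describing a set by its characteristic polynomial is classical \cite{bose+chowla, graham+sloane, minsky}, and so is splitting the coordinates of a constant-weight code into blocks \cite{brouwer}. A small group that selects the blocks, combined with a large group that locates positions inside them, appears in constructions of covering codes \cite{davydov} and circulant graphs \cite{bevan}. Applying a random linear map to a nonlinear image of a word, and then discarding exceptional words, was recently used by En Gad for deletion codes \cite{engad}.\footnote{A similar factorial gap in a covering problem, that of additive bases of cyclic groups, was recently closed by Jia and Shen \cite{jia+shen}. A covering may have overlaps, so their theorem does not bound $M(n,w;t)$ from below.}

\subsection{Notation}

The base-$2$ and natural logarithms are written $\log$ and $\ln$. We put $[n]\defeq\{1,\ldots,n\}$, and $\F_q$ is the field with $q$ elements. The zero polynomial has degree $-\infty$. For positive sequences $(a_n)$ and $(b_n)$:
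\begin{itemize}
\item $a_n\sim b_n$ stands for $a_n/b_n\to 1$;
\item $a_n\gtrsim b_n$, or $b_n\lesssim a_n$, stands for $\liminf_n a_n/b_n\geq 1$.
\end{itemize}
The symbols $o(\cdot)$ and $\mathcal{O}(\cdot)$ have their usual meaning.

\section{The Space of Constant-Weight Words}
\label{sec:space}

This section introduces a polynomial representation of $\myS(n,w)$ and establishes the two properties of it on which the construction rests.

\subsection{Equivalent Representation}

Let $K\geq 1$ be an integer and $q$ a prime power with $Kq\geq n$. Identify $[n]$ with a subset of $[K]\times\F_q$, and call the coordinates with first entry $i$ the $i$'th \emph{block}. For $\myx\subseteq[n]$ and $i\in[K]$, define
\begin{equation}
  P_i^{\myx}(z)\defeq\prod_{u\,:\,(i,u)\in\myx}(z-u),\qquad
  c_i(\myx)\defeq\deg P_i^{\myx},
\end{equation}
where an empty product equals $1$. The vector $\myc(\myx)\defeq(c_1(\myx),\ldots,c_K(\myx))$ of block weights is the \emph{profile} of $\myx$. We also write
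\begin{equation}
  \myP(\myx)\defeq\big(P_1^{\myx},\ldots,P_K^{\myx}\big).
\end{equation}
Let $V$ be the $\F_q$-vector space of all $K$-tuples of polynomials of degree at most $w$. A monic polynomial determines its roots, so $\myx\mapsto\myP(\myx)$ is an injection of $\myS(n,w)$ into $V$.

\begin{example}
\textnormal{Let $K=2$, $q=5$, $n=10$ and $w=3$. The word $\myx=\{(1,1),(1,3),(2,4)\}$ has profile $(2,1)$, and
\begin{equation*}
  \myP(\myx)=\big((z-1)(z-3),\;z-4\big).
\end{equation*}
Take $t=2$ and $\myy=\{(1,1)\}$. The words of profile $(2,1)$ that contain $\myy$ are represented by pairs $((z-1)(z-a),\,z-b)$. Those of profile $(3,0)$ are represented by pairs $((z-1)(z^2+az+b),\,1)$. Each of the two families lies in an affine plane, parametrized by $(a,b)\in\F_5^2$. \myqed}
\end{example}

\subsection{Extensions and Typical Words}

For $\myx\in\myS(n,w)$ and $\myy\subseteq\myx$ with $|\myy|=w-t$, put $e_i\defeq c_i(\myx)-c_i(\myy)$ and
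\begin{equation}
\label{eq:Vxy}
  V(\myx,\myy)\defeq\Big\{\big(P_1^{\myy}R_1,\ldots,P_K^{\myy}R_K\big) : \deg R_i<e_i\Big\},
\end{equation}
where the $R_i$ range over $\F_q[z]$.

\begin{lemma}
\label{thm:affine}
The set $V(\myx,\myy)$ is a subspace of $V$ of dimension $t$. If $\myx'\in\myS(n,w)$ contains $\myy$ and $\myc(\myx')=\myc(\myx)$, then
\begin{equation}
  \myP(\myx)-\myP(\myx')\in V(\myx,\myy).
\end{equation}
\end{lemma}
\begin{IEEEproof}
The tuples $(R_1,\ldots,R_K)$ in \eqref{eq:Vxy} form a vector space of dimension $\sum_i e_i=t$. Multiplication by the nonzero polynomials $P_i^{\myy}$ is linear and injective, and the products have degree less than $w$. This proves the first claim.

For the second, write $P_i^{\myx}=P_i^{\myy}Q_i$ and $P_i^{\myx'}=P_i^{\myy}Q_i'$. Since the profiles agree, $Q_i$ and $Q_i'$ are monic of the same degree $e_i$. Hence $R_i=Q_i-Q_i'$ has degree less than $e_i$.
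\end{IEEEproof}
\vspace{2mm}

Given a linear map $L:V\to\F_q^t$, we call a word $\myx\in\myS(n,w)$ \emph{$L$-typical} if $L$ is injective on $V(\myx,\myy)$ for each of the $\binom{w}{t}$ subsets $\myy\subseteq\myx$ of size $w-t$.

\begin{lemma}
\label{thm:typical}
There is a linear map $L:V\to\F_q^t$ for which the number of $L$-typical words is at least
\begin{equation}
\label{eq:typical}
  \left(1-\frac{1}{q-1}\binom{w}{t}\right)\binom{n}{w}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Choose $L$ uniformly among all linear maps $V\to\F_q^t$. A given nonzero vector is mapped to zero with probability $q^{-t}$. By Lemma \ref{thm:affine}, $V(\myx,\myy)$ contains $(q^t-1)/(q-1)$ one-dimensional subspaces. So $L$ fails to be injective on it with probability at most
\begin{equation*}
  \frac{q^t-1}{q-1}\,q^{-t}<\frac{1}{q-1}.
\end{equation*}
A union bound over $\myy$ shows that a given $\myx$ is atypical with probability less than $\binom{w}{t}/(q-1)$. The expected number of typical words is therefore at least \eqref{eq:typical}.
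\end{IEEEproof}

\begin{remark}
\textnormal{The representation shows where the factorial in \eqref{eq:classical} comes from. Suppose that $t$ elements are added to a word, $e_i$ of them in block $i$. For large $q$, the results fill about a fraction $1/\prod_i e_i!$ of an affine space of dimension $t$, because each $Q_i$ must split into linear factors. With a single block, as in \cite{graham+sloane}, this fraction is $1/t!$. With a number of blocks proportional to $t$ it is typically only exponentially small. The price is that the vector $(e_1,\ldots,e_K)$ must be identified, and this will be the task of the lattice. \myqed}
\end{remark}

\section{Codes From Lattices in the Asymmetric Metric}
\label{sec:asym}

We now prove the main results. The number of blocks $K$ is kept as a free parameter and is chosen at the end.

\subsection{Geometric Characterization}

Differences of profiles of words of equal weight belong to the lattice
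\begin{equation}
  A_{K-1}\defeq\Big\{\bs{v}\in\Z^K : \textstyle\sum_i v_i=0\Big\}.
\end{equation}
On $A_{K-1}$ and its translates we use the metric
\begin{equation}
  \da(\bs{u},\bs{v})\defeq\tfrac12\|\bs{u}-\bs{v}\|_1 .
\end{equation}
Deleting the last coordinate turns this into the asymmetric metric on $\Z^{K-1}$ used in \cite{kovacevic, kovacevic+tan_it}.

\begin{proposition}
\label{thm:geometry}
A code $\C\subseteq\myS(n,w)$ has minimum distance at least $2t+2$ if and only if no set of size $w-t$ is contained in two distinct codewords. Moreover, if two words $\myx,\myx'\in\myS(n,w)$ contain a common set of size $w-t$, then
\begin{equation}
  \da\big(\myc(\myx),\myc(\myx')\big)\leq t .
\end{equation}
\end{proposition}
\begin{IEEEproof}
The Hamming distance between $\myx$ and $\myx'$ is $2(w-|\myx\cap\myx'|)$, which gives the first statement. If $\myy\subseteq\myx\cap\myx'$ and $|\myy|=w-t$, then $\myc(\myx)-\myc(\myy)$ and $\myc(\myx')-\myc(\myy)$ are non-negative vectors with coordinate sum $t$. Their difference has $\ell_1$-norm at most $2t$.
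\end{IEEEproof}
\vspace{2mm}

Each codeword has $\binom{w}{t}$ subsets of size $w-t$, so Proposition \ref{thm:geometry} yields the Johnson bound in the form
\begin{equation}
\label{eq:johnson}
  M(n,w;t)\leq\frac{\binom{n}{w-t}}{\binom{w}{t}}=\frac{\binom{n}{w}}{\binom{n-w+t}{t}} .
\end{equation}

\subsection{Construction and Bounds}

As in \cite{kovacevic}, let $\mua(K-1,t)$ denote the largest density $|A_{K-1}/\cL|^{-1}$ of a finite-index sublattice $\cL\subseteq A_{K-1}$ whose distinct points are at $\da$-distance greater than $t$. In particular, $\mua(0,t)=1$.

The bounds in \cite{kovacevic} concern the regime $K\to\infty$. We need instead $K$ proportional to $t$. Part (a) of the next lemma is the usual Minkowski--Hlawka averaging argument, which was applied to this metric in \cite{kovacevic+tan_sidma}. The lattices in part (b) are known \cite{kovacevic+tan_it}. Short proofs of both parts are included.

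\begin{lemma}
\label{thm:density}
Let $t\geq 1$.
\begin{itemize}
\item[(a)] For every $K\geq 1$,
\begin{equation}
\label{eq:density}
  \mua(K-1,t)\geq\Big(\frac{16}{25}\Big)^t\,9^{-K}.
\end{equation}
\item[(b)] $\mua(1,t)\geq\frac{1}{t+1}$ and $\mua(2,t)\geq\big\lceil\frac34(t+1)^2\big\rceil^{-1}$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
\emph{(a)} The case $K=1$ is trivial, so let $K\geq 2$. Denote by $B$ the number of vectors $\bs{v}\in A_{K-1}$ with $\|\bs{v}\|_1\leq 2t$. For $\xi=4/5$,
\begin{equation}
\label{eq:ball}
  B\leq\xi^{-2t}\sum_{\bs{v}\in\Z^K}\xi^{\|\bs{v}\|_1}
   =\xi^{-2t}\Big(\frac{1+\xi}{1-\xi}\Big)^K
   =\Big(\frac{25}{16}\Big)^t9^K .
\end{equation}
The nonzero vectors counted by $B$ form $N=(B-1)/2$ pairs $\pm\bs{v}$. The multiples of $(1,-1,0,\ldots,0)$ show that $N\geq t$. By Bertrand's postulate there is a prime $p$ with $N<p\leq 2N$.

Every entry of such a vector $\bs{v}$ has absolute value at most $t<p$, so $\bs{v}$ is nonzero modulo $p$. For uniformly random $\bs{b}\in\F_p^K$, we thus have $\sum_i b_iv_i=0$ in $\F_p$ with probability $1/p$. Since $N/p<1$, some $\bs{b}$ avoids all $N$ of these equations. For this $\bs{b}$, the lattice
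\begin{equation*}
  \cL=\Big\{\bs{v}\in A_{K-1} : \textstyle\sum_i b_iv_i=0\ \text{in}\ \F_p\Big\}
\end{equation*}
has minimum distance greater than $t$ and index at most $p<B$. Now \eqref{eq:ball} gives \eqref{eq:density}.

\emph{(b)} For $K=2$ take $\cL=(t+1)A_1$. For $K=3$, identify $A_2$ with the ring of Eisenstein integers, in such a way that the cyclic shift of coordinates is multiplication by a cube root of unity and $|\bs{u}|^2=\frac12\sum_i u_i^2$. Put
\begin{equation*}
  a=\lceil(t+1)/2\rceil,\quad b=\lfloor(t+1)/2\rfloor,\quad \bs{v}=(t+1,-a,-b),
\end{equation*}
and let $\cL$ be the ideal generated by $\bs{v}$. Its index is
\begin{equation*}
  |\bs{v}|^2=a^2+ab+b^2=\big\lceil\tfrac34(t+1)^2\big\rceil .
\end{equation*}
The unit multiples of $\bs{v}$ are the cyclic shifts of $\pm\bs{v}$, and they are at $\da$-distance $t+1$ from the origin. Every other nonzero $\bs{u}\in\cL$ has $|\bs{u}|^2\geq 3|\bs{v}|^2>(t+1)^2$. Up to sign and order, $\bs{u}=(f+g,-f,-g)$ with $f,g\geq 0$. Hence $\da(\bs{u},\bs{0})^2=(f+g)^2\geq f^2+fg+g^2=|\bs{u}|^2$, and $\da(\bs{u},\bs{0})>t$.
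\end{IEEEproof}
\vspace{2mm}

The following theorem converts a lattice packing in dimension $K-1$ into a constant-weight code of any length.

\begin{theorem}
\label{thm:finite}
Let $1\leq t\leq w\leq n$ and $K\geq 1$, and let $q$ be a prime power with $Kq\geq n$. Then
\begin{equation}
\label{eq:finite}
  M(n,w;t)\geq\left(1-\frac{1}{q-1}\binom{w}{t}\right)\frac{\mua(K-1,t)}{q^t}\binom{n}{w}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $\cL\subseteq A_{K-1}$ be a lattice of density $\mua(K-1,t)$ and minimum distance greater than $t$, and let $L$ be the map from Lemma \ref{thm:typical}. For $\bs{u}\in\Z^K$ with coordinate sum $w$ and for $\bs{s}\in\F_q^t$, define
\begin{equation}
\label{eq:code}
\begin{aligned}
  \C_{\bs{u},\bs{s}}\defeq\big\{\myx\in\myS(n,w) :\ &\myx\ \text{is $L$-typical},\\
  &\myc(\myx)\in\bs{u}+\cL,\\
  &L(\myP(\myx))=\bs{s}\big\}.
\end{aligned}
\end{equation}

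We first check the minimum distance. Suppose that $\myx,\myx'\in\C_{\bs{u},\bs{s}}$ contain a common set $\myy$ of size $w-t$. Their profiles lie in the same translate of $\cL$, and by Proposition \ref{thm:geometry} they are at distance at most $t$. Hence $\myc(\myx)=\myc(\myx')$. Lemma \ref{thm:affine} now shows that
\begin{equation*}
  \myP(\myx)-\myP(\myx')\in V(\myx,\myy),
\end{equation*}
and by \eqref{eq:code} this difference lies in the kernel of $L$. Since $\myx$ is $L$-typical, the difference is zero, so $\myx=\myx'$. By Proposition \ref{thm:geometry}, the code has minimum distance at least $2t+2$.

It remains to choose $\bs{u}$ and $\bs{s}$. The integer vectors with coordinate sum $w$ split into $\mua(K-1,t)^{-1}$ translates of $\cL$, and $\bs{s}$ takes $q^t$ values. The typical words are therefore partitioned among $q^t/\mua(K-1,t)$ codes of the form \eqref{eq:code}. By Lemma \ref{thm:typical}, the largest of them satisfies \eqref{eq:finite}.
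\end{IEEEproof}
\vspace{2mm}

Define
\begin{equation}
  \gamma_t\defeq\sup_{K\geq 1}\;K^t\mua(K-1,t).
\end{equation}

\begin{theorem}
\label{thm:asymptotic}
Fix $t\geq 1$, and let $w=w(n)\geq t$ satisfy $w=o(n^{1/t})$. As $n\to\infty$,
\begin{subequations}
\begin{align}
\label{eq:lower}
  M(n,w;t)&\gtrsim\frac{\gamma_t}{n^t}\binom{n}{w},\\
\label{eq:upper}
  M(n,w;t)&\lesssim\frac{t!}{n^t}\binom{n}{w}.
\end{align}
\end{subequations}
Furthermore,
\begin{equation}
\label{eq:gamma}
  \gamma_t\geq\max\left\{\frac{2^t}{t+1},\ \frac{3^t}{\big\lceil\frac34(t+1)^2\big\rceil},\ \frac{t!}{25\sqrt{t}\cdot 3.44^t}\right\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
The upper bound follows from \eqref{eq:johnson}, because $w=o(n)$.

For the lower bound, fix $K$ and let $q$ be the least prime with $q\geq n/K$. The prime number theorem gives $q\sim n/K$, and the assumption on $w$ gives $\binom{w}{t}=o(q)$. By Theorem \ref{thm:finite},
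\begin{equation*}
  M(n,w;t)\gtrsim\frac{K^t\mua(K-1,t)}{n^t}\binom{n}{w}.
\end{equation*}
As $K$ was arbitrary, \eqref{eq:lower} follows. Comparison with \eqref{eq:upper} shows in particular that $\gamma_t$ is finite.

The first two terms in \eqref{eq:gamma} come from Lemma \ref{thm:density}(b). For the third, take
\begin{equation}
\label{eq:K}
  K=\lceil t/\ln 9\rceil .
\end{equation}
Then $K\geq t/\ln 9$ and $9^K\leq 9e^t$, so Lemma \ref{thm:density}(a) yields
\begin{equation}
\label{eq:gain}
  K^t\mua(K-1,t)\geq\frac19\Big(\frac{16}{25\ln 9}\Big)^t\Big(\frac{t}{e}\Big)^t .
\end{equation}
To conclude, use $t!\leq e\sqrt{t}\,(t/e)^t$ together with the numerical bounds $\frac{25}{16}\ln 9<3.44$ and $9e<25$.
\end{IEEEproof}
\vspace{2mm}

Theorem \ref{thm:finite} is not asymptotic, so it also applies when $t$ grows.

\begin{corollary}
\label{thm:uniform}
If $1\leq t\leq w$ and $n\geq 3t\binom{w}{t}$, then
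\begin{equation}
\label{eq:uniform}
  -t\log\tfrac32\;\leq\; r(n,w;t)-t\log\frac{n}{t}\;\leq\; t\log 19+\log 18 .
\end{equation}
\end{corollary}
\begin{IEEEproof}
If $t<w$, then $w\leq\binom{w}{t}\leq n/3$. If $t=w$, then $n-w+t=n$. In both cases $n-w+t\geq 2n/3$, so
\begin{equation*}
  \binom{n-w+t}{t}\geq\Big(\frac{2n}{3t}\Big)^t .
\end{equation*}
Together with \eqref{eq:johnson}, this gives the left inequality.

For the right inequality, choose $K$ by \eqref{eq:K}, so that $K\leq t$, and choose a prime $q$ with $n/K<q\leq 2n/K$. Then $q-1>n/t-1\geq 2\binom{w}{t}$. From \eqref{eq:finite} and \eqref{eq:gain},
\begin{equation*}
  \frac{M(n,w;t)}{\binom{n}{w}}\geq\frac{K^t\mua(K-1,t)}{2\,(2n)^t}
  \geq\frac{1}{18}\Big(\frac{t}{19n}\Big)^t ,
\end{equation*}
where the last step uses $2e\cdot\frac{25}{16}\ln 9<19$.
\end{IEEEproof}
\vspace{2mm}

For comparison, the Graham--Sloane bound has an excess of about $t\log t$ in place of the right-hand side of \eqref{eq:uniform}, and the Gilbert bound has an excess of about $\log\binom{w}{t}\geq t\log(w/t)$. Both are of larger order than $t$ when $t$ and $w/t$ tend to infinity. For small $t$, the constants given by two or three blocks are listed in Table \ref{tab:constants}.

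{\renewcommand{\arraystretch}{1.25}
\begin{table}[h]
\centering
\caption{The coefficient of $\binom{n}{w}/n^t$ in bounds on $M(n,w;t)$ for $w=o(n^{1/t})$. Lower bounds are rounded down.}
\label{tab:constants}
\begin{tabular}{|c||c|c|c|c|}
\hline
$t$ & Graham--Sloane & $K=2$ & $K=3$ & Johnson\\
\hline
$2$ & $1$ & $1.33$ & $1.28$ & $2$\\
$3$ & $1$ & $2$ & $2.25$ & $6$\\
$4$ & $1$ & $3.2$ & $4.26$ & $24$\\
$5$ & $1$ & $5.33$ & $9$ & $120$\\
$6$ & $1$ & $9.14$ & $19.70$ & $720$\\
$8$ & $1$ & $28.44$ & $107.55$ & $40320$\\
$10$ & $1$ & $93.09$ & $648.89$ & $3628800$\\
\hline
\end{tabular}
\end{table}}

\section{Codes From Lattices in the Manhattan Metric}
\label{sec:sym}

The restriction $w=o(n^{1/t})$ arose because a word can be atypical on account of any $t$ of its elements. For two blocks there is another construction, in which only pairs of elements can cause a word to be discarded. It gives the constant $2^t/(t+1)$ in a range of weights that does not shrink with $t$.

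\subsection{Geometric Characterization}

Let $m=\lceil n/2\rceil$, and identify $[n]$ with a subset of $[m]\times\{+1,-1\}$. Call a word \emph{unpaired} if it contains no pair of the form $\{(j,+1),(j,-1)\}$. To an unpaired word $\myx$ we associate the vector $\bar{\myx}\in\{-1,0,1\}^m$ given by
\begin{equation}
  \bar{x}_j\defeq
  \begin{cases}
    \epsilon, & (j,\epsilon)\in\myx,\\
    0, & (j,+1),(j,-1)\notin\myx .
  \end{cases}
\end{equation}
This is the inverse Gray map \cite{hammons}, restricted to three of the four possible bit pairs.

\begin{proposition}
\label{thm:isometry}
The Hamming distance between unpaired words $\myx$ and $\myx'$ equals $\|\bar{\myx}-\bar{\myx}'\|_1$. For $n\geq 2$, the fraction of words in $\myS(n,w)$ that are unpaired is at least $1-\binom{w}{2}/(n-1)$.
\end{proposition}
\begin{IEEEproof}
In each coordinate $j$, the values $0$ and $\pm1$ are at distance $1$ in both metrics, and the values $+1$ and $-1$ are at distance $2$ in both. For the second statement, there are at most $n/2$ forbidden pairs, and a uniformly random word contains a given one with probability $\frac{w(w-1)}{n(n-1)}$.
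\end{IEEEproof}

\subsection{Construction and Bounds}

We use the following consequence of the Bose--Chowla theorem \cite{bose+chowla}, stated in \cite[Lem.~6]{kovacevic}: for fixed $t\geq 1$, as $m\to\infty$,
\begin{equation}
\label{eq:BC}
  \mua(m,t)\gtrsim m^{-t}.
\end{equation}
The lattice below is that of \cite[Lem.~10]{kovacevic}, with its period $2t+1$ replaced by $2t+2$. Related codes for the Lee metric appear in \cite{roth+siegel}.

\begin{theorem}
\label{thm:sym}
Fix $t\geq 1$, and let $w=w(n)\geq t$ satisfy $w=o(\sqrt{n})$. As $n\to\infty$,
\begin{equation}
\label{eq:sym}
  M(n,w;t)\gtrsim\frac{2^t}{t+1}\cdot\frac{1}{n^t}\binom{n}{w}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $\cL_0\subseteq A_{m-1}$ have density $\mua(m-1,t)$ and minimum $\da$-distance greater than $t$. Put
\begin{equation*}
  \cL\defeq\cL_0+\Z\cdot(2t+2,0,\ldots,0)\subseteq\Z^m .
\end{equation*}
A nonzero vector of $\cL$ either belongs to $\cL_0$ or has coordinate sum at least $2t+2$ in absolute value. In both cases its $\ell_1$-norm is at least $2t+2$. By Proposition \ref{thm:isometry}, the unpaired words $\myx\in\myS(n,w)$ for which $\bar{\myx}$ lies in a given translate of $\cL$ therefore form a code of minimum distance at least $2t+2$.

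The index of $\cL$ in $\Z^m$ is $(2t+2)/\mua(m-1,t)$. All vectors of $\cL$ have even coordinate sum, while every $\bar{\myx}$ has coordinate sum congruent to $w$ modulo $2$. So at most half of the translates are met, and the best one gives
\begin{equation*}
  M(n,w;t)\geq\left(1-\frac{\binom{w}{2}}{n-1}\right)\frac{\mua(m-1,t)}{t+1}\binom{n}{w}.
\end{equation*}
Since $w^2=o(n)$ and $m\sim n/2$, \eqref{eq:sym} follows from \eqref{eq:BC}.
\end{IEEEproof}

\section{Concluding Remarks}

We close with an interpretation of the results and two questions that they leave open.

In the language of designs, let $t$ be fixed and $k=o(n^{1/t})$. Theorem \ref{thm:asymptotic} provides families of $k$-subsets of $[n]$ that cover no $(k-t)$-subset twice and cover a fraction at least $\gamma_t/t!-o(1)$ of all such subsets. The Graham--Sloane construction guarantees the fraction $1/t!-o(1)$. The codes \eqref{eq:code} also have a simple decoder for the loss of $t$ elements. The translate of $\cL$ determines the profile, a $t\times t$ linear system over $\F_q$ determines the polynomials $Q_i$, and the roots of these polynomials are the missing elements.

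The first question concerns the remaining exponential factor. Any denser lattice in the asymmetric metric, in a dimension proportional to $t$, would improve the constant $3.44$ through Theorem \ref{thm:finite}. We do not know whether the Johnson bound is asymptotically exact for every $t$ when $w$ is a small power of $n$.

The second question concerns the range of weights. Lemma \ref{thm:typical} gives no information once $\binom{w}{t}$ exceeds $q$. In particular, our argument does not apply to $w=\Theta(n)$, and it does not improve the BCH bound for unrestricted binary codes. It would be interesting to know whether the redundancy $t\log(n/t)+\mathcal{O}(t)$ is achievable for all $w\leq n^{c}$, with $c>0$ independent of $t$.

\end{document}
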